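\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\hbox{-}}
\newcounter{step}
\newcommand{\step}[1]{\par\medskip\refstepcounter{step}\noindent(\thestep)\ \emph{#1}\par\medskip}

\title{A short proof of the grid theorem for perforated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$(c,o)$-perforated} if it does not have $c$ induced cycles, each of length at least $o+2$, that are pairwise disjoint and have no edges between them. Alecu, Chudnovsky, Hajebi and Spirkl proved that every such graph of large treewidth has an induced subgraph that is a large complete graph, a large complete bipartite graph, or a large \emph{full occultation}. We give a short proof of their theorem for all $c$ and $o$. It uses only Ramsey's theorem for graphs, the Grid Theorem, and Dvo\v{r}\'ak's extension of a theorem of K\"uhn and Osthus.
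\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
All graphs are finite and simple. We write $\NN$ for the set of positive integers and $[n]$ for $\{1,\ldots,n\}$, and we identify an induced subgraph with its vertex set. \emph{Paths} and \emph{cycles} in a graph are always induced, and their \emph{length} is their number of edges. The \emph{interior} $P^*$ of a path $P$ is obtained by deleting its ends. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them; otherwise they \emph{touch}. A graph is \emph{$(K_t,K_{t,t})$-free} if it has neither $K_t$ nor $K_{t,t}$ as an induced subgraph.

As far as minors are concerned, large treewidth has a single cause.

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:grid}
For every $k\in\NN$, there exists $w\in\NN$ such that the $k\times k$ square grid is a minor of every graph of treewidth more than $w$.
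\end{theorem}

For induced subgraphs the situation is more complicated, even in very restricted classes. Given $c,o\in\NN$, a graph is \emph{$(c,o)$-perforated} if it does not have $c$ pairwise anticomplete cycles, each of length at least $o+2$. Wei{\ss}auer \cite{W} showed that $(K_t,K_{t,t})$-free $(1,o)$-perforated graphs have bounded treewidth. This fails for $c=2$, by a construction of Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek \cite{B+}. Alecu, Chudnovsky, Hajebi and Spirkl \cite{IX} proved that a variant of that construction accounts for every failure.

\subsection{The main result}
Let $L$ be a path in a graph $G$ and let $S\subseteq V(G)\setminus L$. An \emph{$S$-piece} of $L$ is a subpath $P$ of non-zero length such that $P^*$ is anticomplete to $S$, and each end of $P$ either is an end of $L$ or has a neighbor in $S$. It is \emph{closed} if some vertex of $S$ is adjacent to both its ends, and \emph{open} otherwise. A \emph{full $(s,o)$-occultation in $G$} consists of a stable set $\{x_1,\ldots,x_s\}$ and a path $L$ disjoint from it, with the following properties.
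\begin{enumerate}[(O1), leftmargin=15mm]
\item\label{O1} Each $x_i$ has a neighbor in $L$, no $x_i$ is adjacent to an end of $L$, and no two of $x_1,\ldots,x_s$ have a common neighbor in $L$.
\item\label{O2} Each $x_i$ has a neighbor in every open $\{x_1,\ldots,x_{i-1}\}$-piece of $L$, and in every closed $\{x_1,\ldots,x_{i-1}\}$-piece of $L$ of length at least $o$.
\end{enumerate}
This is the definition from \cite[Section 3]{IX}, written out. Full $(s,o)$-occultations are $(2,o)$-perforated and have treewidth at least $s-1$ \cite[Theorem 3.1]{IX}. Our purpose is to give a short proof of the main result of \cite{IX}.

\begin{theorem}[Alecu, Chudnovsky, Hajebi and Spirkl {\cite[Theorem 3.2]{IX}}]\label{thm:main}
For all $c,o,t\in\NN$ and $s\in\NN\cup\{0\}$, there exists $\tau\in\NN$ such that every $(K_t,K_{t,t})$-free $(c,o)$-perforated graph of treewidth more than $\tau$ has a full $(s,o)$-occultation.
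\end{theorem}

The original proof starts from three theorems of \cite{VII}, on strong blocks and on minimal connected subgraphs, and proceeds through a long series of Ramsey arguments. Chudnovsky, Hajebi and Spirkl \cite{XVII} later gave an alternative for one of its steps, which again uses strong blocks and also relies on the main result of \cite{XVI}. We use none of these results and no lemma from \cite{IX}. We import only Theorem~\ref{thm:grid}, Ramsey's theorem for graphs \cite{R}, and Theorem~\ref{thm:dvorak} below, which is also an ingredient of the original proof.

\subsection{Outline of the proof}
Call a cycle \emph{long} if it has length at least $o+2$, and suppose $G$ is a counterexample. We move between two structures: many disjoint long cycles, and a large \emph{constellation}, which consists of many vertices that all have neighbors in each of many disjoint paths. There are three steps.
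\begin{itemize}
\item Large treewidth gives many disjoint long cycles (Section~\ref{sec:mesh}).
\item Many disjoint long cycles give a large constellation whose paths lie in the cycles (Section~\ref{sec:arcs}).
\item A large constellation gives many disjoint long cycles such that all edges between them run from one path of the constellation to one other (Sections~\ref{sec:routes} and~\ref{sec:const}).
\end{itemize}
Edges between the paths of a constellation are a major difficulty in \cite{IX}. We remove them by taking the last two steps twice (Section~\ref{sec:end}). The paths of the second constellation are pairwise anticomplete subpaths of one path of the first. So the cycles it yields are pairwise anticomplete, a contradiction. Two further savings are that disjoint long cycles take the place of strong blocks, and that the occultation is found on a single path by one induction, which handles open and closed pieces together.

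Several ideas are borrowed. From \cite{IX} we take constellations and routes, the use of Theorem~\ref{thm:dvorak} to keep vertices far apart, and the plan of finding $x_s$ first and recursing on a subpath. Lemma~\ref{lem:cover} extends the vertex cover argument for ``transition graphs'' in that paper. The results of Section~\ref{sec:mesh} are due to Wei{\ss}auer \cite{W}, as is the argument for Lemma~\ref{lem:heads}. We include a proof of his theorem, based on the path argument of Gy\'arf\'as \cite{G} (see \cite{CPPT} for its use with long cycles). Finally, Lemma~\ref{lem:vertex} also follows from the recent induced Erd\H{o}s--P\'osa theorem of Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald and Rz\k{a}\.zewski \cite{CMPRR}; we prove it directly.

\section{Preliminaries}\label{sec:prelim}

A \emph{$(\leq k)$-subdivision} of a graph is a subdivision in which each edge becomes a path of length at most $k+1$. The case $k=0$ of the next result is due to K\"uhn and Osthus \cite{KO}.

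\begin{theorem}[Dvo\v{r}\'ak \cite{D}]\label{thm:dvorak}
For every graph $\Gamma$ and all integers $k\geq 0$ and $t\geq 1$, there exists $d(\Gamma,k,t)\in\NN$ with the following property. Let $G$ be a $(K_t,K_{t,t})$-free graph in which no induced subgraph is a subdivision of $\Gamma$. If some $(\leq k)$-subdivision of a graph $F$ is a subgraph of $G$, then $F$ has average degree less than $d(\Gamma,k,t)$.
\end{theorem}

\emph{From now on $c,o,s,t$ are fixed, and all constants may depend on them.} We call a graph \emph{sparse} if it is $(K_t,K_{t,t})$-free and $(c,o)$-perforated. Let $\Gamma$ be the disjoint union of $c$ cycles of length $o+2$. A graph is $(c,o)$-perforated exactly when none of its induced subgraphs is a subdivision of $\Gamma$. Put
\[d=d(\Gamma,o+1,t).\]

A path is \emph{short} if it has length at most $o+2$. Given a set $A$ of vertices, distinct vertices $x,y\notin A$ are \emph{close through $A$} if there is a short path from $x$ to $y$ with interior in $A$. In particular, this holds if $x$ and $y$ are adjacent.

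\begin{lemma}\label{lem:sparse}
The following hold in every sparse graph $G$.
\begin{enumerate}[\rm (a)]
\item\label{sparse:a} For $k\in\NN$, among any $dk+1$ pairwise disjoint sets of at most $k$ vertices each, some two are anticomplete.
\item\label{sparse:b} Let $X$ be a set of $d+1$ vertices and let $\mc A$ be a family of pairwise disjoint subsets of $V(G)\setminus X$. Then there are fewer than $(d+1)^2$ sets $A\in\mc A$ such that every two vertices of $X$ are close through $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If \ref{sparse:a} fails, then the union of the sets has at most $k(dk+1)$ vertices and at least $dk(dk+1)/2$ edges, so it has average degree at least $d$. If \ref{sparse:b} fails, then by using a different set $A$ for each pair in $X$, we find a $(\leq o+1)$-subdivision of $K_{d+1}$ as a subgraph. Both conclusions contradict the choice of $d$.
\end{proof}

If a path from $x$ to $y$ is not short, its \emph{head} is the set of the $o$ interior vertices nearest to $x$ along the path.

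\begin{lemma}\label{lem:heads}
Let $P,Q$ be paths from $x$ to $y$ in a graph, neither of them short, with disjoint interiors and anticomplete heads. Then there is a long cycle $H\subseteq P\cup Q$ such that $H\cap P^*$ and $H\cap Q^*$ are paths.
\end{lemma}
\begin{proof}
Write $P=x\dd p_1\dd\cdots\dd p_k$, where $p_k=y$, and $Q=x\dd q_1\dd\cdots\dd q_l\dd y$. Since $p_kq_l$ is an edge, we may choose an edge $p_iq_j$ with $i+j$ minimum. Then $H=x\dd p_1\dd\cdots\dd p_i\dd q_j\dd\cdots\dd q_1\dd x$ has no chord. The heads are anticomplete, so $\max\{i,j\}>o$ and $H$ is long.
\end{proof}

\section{Everything on one path}\label{sec:routes}

A pair $(X,L)$ in a graph $G$ is \emph{spread} if $L$ is a path, $X\subseteq V(G)\setminus L$, every vertex of $X$ has a neighbor in $L$, and no two vertices of $X$ are close through $L$. In that case $X$ is stable, and distinct vertices of $X$ do not have equal or adjacent neighbors in $L$. A \emph{route} of $(X,L)$ is either
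\begin{itemize}
\item a path with two distinct ends in $X$ and with interior in $L$ (an \emph{open} route); or
\item a long cycle consisting of a subpath of $L$ and one vertex of $X$, which we call its \emph{end} (a \emph{closed} route).
\end{itemize}
In both cases the \emph{interior} of the route $R$ is the subpath $R^*=R\cap L$ of $L$, and each end of $R^*$ is adjacent to an end of $R$. This section is the only place where occultations are constructed. We prove:

\begin{theorem}\label{thm:onepath}
Let $n\in\NN$ and let $(X,L)$ be a spread pair in a graph $G$ with $|X|\geq 2(5n)^{8ns}$. Then either $(X,L)$ has $n$ pairwise anticomplete routes, or $G$ has a full $(s,o)$-occultation.
\end{theorem}

We need two lemmas. For a subpath $J$ of $L$, let $X(J)$ be the set of vertices in $X$ with a neighbor in $J$. The \emph{weight} of a route $R$ is $|X(R^*)|$.

\begin{lemma}\label{lem:cover}
Let $k,n\in\NN$ and let $(X,L)$ be a spread pair with no $n$ pairwise anticomplete routes. Then there exists $Z_k\subseteq X$ with $|Z_k|<4kn$ that contains an end of every route of weight at most $k$.
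\end{lemma}
\begin{proof}
Let $\mc R$ be a maximal family of routes of weight at most $k$, no two of which share an end, and let $Z_k$ be the set of their ends. It suffices to show that $|\mc R|<2kn$.

For distinct $R,R'\in\mc R$, draw an arrow from $R$ to $R'$ if $X(R^*)$ contains an end of $R'$. Fewer than $k$ arrows leave each route. So every subgraph of the underlying graph has a vertex of degree less than $2k$, and this graph has a proper coloring with $2k$ colors.

Let $R,R'$ be distinct routes of the same color. No end of either has a neighbor in the interior of the other. Hence neither of the subpaths $R^*,(R')^*$ of $L$ contains an end of the other, and so they are disjoint. An edge between them would join an end of $R^*$ to an end of $(R')^*$, which is impossible as $(X,L)$ is spread. Since $X$ is stable, $R$ and $R'$ are anticomplete. Thus each color is used fewer than $n$ times, as required.
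\end{proof}

\begin{lemma}\label{lem:tower}
Let $n\in\NN$ and $j\geq 0$. Let $(X,L)$ be a spread pair with no $n$ pairwise anticomplete routes and with $|X|\geq 2(5n)^{8nj}$. Then there are distinct $u,v,x_1,\ldots,x_j\in X$ and an open route $R$ from $u$ to $v$ such that for every $i\in[j]$, the vertex $x_i$ has a neighbor in the interior of every route with ends in $\{u,v,x_1,\ldots,x_{i-1}\}$ and interior in $R^*$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, any open route will do. Let $j\geq 1$, put $f=2(5n)^{8n(j-1)}$, and let the sets $Z_k$ be as in Lemma~\ref{lem:cover}. For a subpath $J$ of $L$, write $z(J)=|X(J)\cap Z_2|$. Choose a minimal subpath $J$ of $L$ such that
\[|X(J)|\geq f\cdot(5n)^{z(J)}.\]
This is possible because $z(L)<8n$, so $L$ itself satisfies the inequality.

Since $|X(J)|\geq 2$, there is an open route with interior in $J$. A shortest such route has weight two, because a third vertex of $X$ with a neighbor in its interior would give a shorter one. Hence there exists $y\in X(J)\cap Z_2$. Put $k=f\cdot(5n)^{z(J)-1}$ and $X'=X(J)\setminus(Z_k\cup\{y\})$. Then $(X',J)$ is spread, its routes are routes of $(X,L)$, and
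\[|X'|\geq 5nk-4nk\geq k\geq f.\]

\step{\label{st:dense}The vertex $y$ has a neighbor in the interior of every route of $(X',J)$.}

Suppose $Q$ is a route of $(X',J)$ with $y\notin X(Q^*)$. Then $Q^*$ is a proper subpath of $J$ and $z(Q^*)\leq z(J)-1$. By the minimality of $J$, we have $|X(Q^*)|<k$. So $Q$ has an end in $Z_k$, although $X'\cap Z_k=\emptyset$. This proves \eqref{st:dense}.
\medskip

The induction hypothesis, applied to $(X',J)$, gives $u,v,x_1,\ldots,x_{j-1}$ and $R$. By \eqref{st:dense}, we may take $x_j=y$. This completes the proof of Lemma~\ref{lem:tower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepath}]
Assume that there are no $n$ pairwise anticomplete routes, and let $u,v,x_1,\ldots,x_s$ and $R$ be given by Lemma~\ref{lem:tower} for $j=s$. We show that $x_1,\ldots,x_s$ and the path $R^*$ form a full $(s,o)$-occultation. Each $x_i$ has a neighbor in $R^*$, since $R$ is a route with ends $u,v$. The rest of \ref{O1} holds because $(X,L)$ is spread and the ends of $R^*$ are adjacent to $u$ and $v$.

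For \ref{O2}, let $P$ be an $\{x_1,\ldots,x_{i-1}\}$-piece of $R^*$ and put $W=\{u,v,x_1,\ldots,x_{i-1}\}$. Each end of $P$ has exactly one neighbor in $W$, and $P^*$ is anticomplete to $W$. If these two neighbors are distinct, then $P$ is the interior of an open route with ends in $W$. If they coincide, then this vertex is neither $u$ nor $v$, and so $P$ is a closed piece; if moreover $P$ has length at least $o$, then it is the interior of a closed route with its end in $W$. Either way, $x_i$ has a neighbor in $P$ whenever \ref{O2} requires one. This completes the proof of Theorem~\ref{thm:onepath}.
\end{proof}

\section{From constellations to cycles}\label{sec:const}

An \emph{$(a,b)$-constellation} in $G$ is a pair $(X,\mc L)$, where $X$ is a set of $a$ vertices, $\mc L$ is a set of $b$ pairwise disjoint paths in $G\setminus X$, and every vertex of $X$ has a neighbor in every path of $\mc L$. Unlike in \cite{IX}, we do not ask that $X$ be stable. Here we pair up routes through two paths of a constellation to obtain cycles.

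\begin{theorem}\label{thm:tocycles}
For every $n\in\NN$, there exist $a,b\in\NN$ with the following property. Let $(X,\mc L)$ be an $(a,b)$-constellation in a sparse graph with no full $(s,o)$-occultation. Then there are distinct $L,L'\in\mc L$ and pairwise disjoint long cycles $H_1,\ldots,H_n$ such that:
\begin{itemize}
\item each of the sets $H_i\cap L$ and $H_i\cap L'$ is a path or is empty; and
\item every edge between two of the cycles has one end in $L$ and the other in $L'$.
\end{itemize}
\end{theorem}
\begin{proof}
By Ramsey's theorem, we may choose $a$ such that every graph on $a$ vertices has a clique of size $d+1$ or a stable set of size $2(5n)^{8ns}$. Let
\[b=2^a(d+1)^2+a^{2n}(dno+1).\]
Discard each $L\in\mc L$ for which some $d+1$ vertices of $X$ are pairwise close through $L$. By Lemma~\ref{lem:sparse}\ref{sparse:b}, at least $a^{2n}(dno+1)$ paths remain. For each remaining path $L$, the choice of $a$ gives $X_L\subseteq X$ of size $2(5n)^{8ns}$ such that $(X_L,L)$ is spread. By Theorem~\ref{thm:onepath}, this pair has pairwise anticomplete routes $R_{1,L},\ldots,R_{n,L}$.

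By the pigeonhole principle, there are $x_1,y_1,\ldots,x_n,y_n\in X$ and $dno+1$ of the paths $L$ such that $R_{i,L}$ has ends $x_i,y_i$ for every $i$. Here $x_i=y_i$ means that the route is closed. Regard each open route $R_{i,L}$ as a path from $x_i$ to $y_i$; it is not short. Let $U_L\subseteq L$ be the union of the heads of the open routes among $R_{1,L},\ldots,R_{n,L}$, so that $|U_L|\leq no$. By Lemma~\ref{lem:sparse}\ref{sparse:a}, there are two of these paths, say $L$ and $L'$, for which $U_L$ and $U_{L'}$ are anticomplete.

If $x_i=y_i$, let $H_i=R_{i,L}$. Otherwise, let $H_i\subseteq R_{i,L}\cup R_{i,L'}$ be the long cycle given by Lemma~\ref{lem:heads}. Then the first bullet holds. For distinct $i,j$, the routes $R_{i,L},R_{j,L}$ are anticomplete, and so are $R_{i,L'},R_{j,L'}$. As $x_i,y_i$ belong to both $R_{i,L}$ and $R_{i,L'}$, the set $\{x_i,y_i\}$ is anticomplete to $H_j$; likewise $\{x_j,y_j\}$ is anticomplete to $H_i$. Hence $H_i$ and $H_j$ are disjoint, and every edge between them joins $L$ to $L'$. This completes the proof of Theorem~\ref{thm:tocycles}.
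\end{proof}

\section{Meshes}\label{sec:mesh}

An \emph{$r$-mesh} in a graph consists of $r$ pairwise disjoint connected sets, the \emph{rows}, and $r$ pairwise disjoint connected sets, the \emph{columns}, such that every row touches every column. A row may intersect a column. The \emph{vertices} of the mesh are those in its rows and columns. The following is a form of Wei{\ss}auer's theorem.

\begin{theorem}[Wei{\ss}auer \cite{W}]\label{thm:mesh}
There exists $r\in\NN$ such that the vertex set of every $r$-mesh in a sparse graph contains a long cycle.
\end{theorem}

We first run the path argument of Gy\'arf\'as. Write $N[S]$ for the set of vertices that are in $S$ or have a neighbor in $S$.

\begin{lemma}\label{lem:gyarfas}
If the vertex set of a mesh contains no long cycle, then some set $D$ of at most $o$ of its vertices touches every row or touches every column.
\end{lemma}
\begin{proof}
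Let $G$ be the (connected) graph induced on the vertices of the mesh. A \emph{cross} is the union of a row and a column. Crosses are connected, and every two of them touch. Choose a path $P$, an end $p$ of $P$, and a component $B$ of $G\setminus N[P\setminus\{p\}]$ that contains a cross and touches $\{p\}$, with $P$ as long as possible. Such a choice exists, since we may take $P=\{p\}$ and $B=G$. Let $D$ consist of the $\min\{o,|P|\}$ vertices of $P$ nearest to $p$ along $P$.

\step{\label{st:boundary}Every vertex $v\notin B$ with a neighbor in $B$ belongs to $N[D]$.}

Suppose not. We have $v\in N[P\setminus\{p\}]$, and $v\notin P$ because $v\neq p$ and $P\setminus\{p\}$ is anticomplete to $B$. Let $u$ be the neighbor of $v$ in $P$ nearest to $p$; then $u\notin D$. The subpath of $P$ from $u$ to $p$, a path from $p$ to $v$ with interior in $B$, and the edge $vu$ together form a long cycle, a contradiction. This proves \eqref{st:boundary}.
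\medskip

If $D$ does not satisfy the lemma, then some cross $C$ is disjoint from $N[D]$. Since $C$ is connected and touches $B$, it follows from \eqref{st:boundary} that $C\subseteq B$. Let $B'$ be the component of $B\setminus N[\{p\}]$ containing $C$. As $B$ is connected and touches $\{p\}$, some $p'\in B\setminus B'$ has a neighbor in $B'$, and $p'$ is adjacent to $p$. Now $P\cup\{p'\}$ is a path with end $p'$, and $B'$ is a component of $G\setminus N[P]$ that contains a cross and touches $\{p'\}$. This contradicts the choice of $P$, and completes the proof of Lemma~\ref{lem:gyarfas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
Let $q_0=(d+1)^2(do+2)$, let $q_{i+1}=o(q_i+1)$ for $i\geq0$, and let $r=q_{2d+1}$. Suppose some $r$-mesh in a sparse graph contains no long cycle. By Lemma~\ref{lem:gyarfas}, any $q_{i+1}$-mesh within it has a vertex $v$ touching $q_i+1$ rows or $q_i+1$ columns. Since $v$ lies in at most one row and at most one column, we can discard rows and columns to leave a $q_i$-mesh that avoids $v$, such that $v$ has a neighbor in all its rows or in all its columns.

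Do this $2d+1$ times. Up to exchanging rows and columns, we obtain a set $X$ of $d+1$ vertices and $q_0$ rows disjoint from $X$, each containing a neighbor of every vertex in $X$. By Lemma~\ref{lem:sparse}\ref{sparse:b} and the pigeonhole principle, there are distinct $x,y\in X$ and $do+1$ rows through which $x,y$ are not close. Each of these rows contains the interior of a path from $x$ to $y$, and this path is not short. By Lemma~\ref{lem:sparse}\ref{sparse:a}, two of the paths have anticomplete heads. Lemma~\ref{lem:heads} now gives a long cycle in the original mesh, a contradiction.
\end{proof}

\begin{corollary}\label{cor:start}
For every $h\in\NN$, there exists $w\in\NN$ such that every sparse graph of treewidth more than $w$ has $h$ pairwise disjoint long cycles.
\end{corollary}
\begin{proof}
Let $r$ be as in Theorem~\ref{thm:mesh}, and apply Theorem~\ref{thm:grid} with $k=hr$. The $hr\times hr$ grid has $h$ disjoint $r\times r$ subgrids. Taking unions of branch sets along their rows and columns gives $h$ vertex-disjoint $r$-meshes, each containing a long cycle.
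\end{proof}

\section{Cut and contract}\label{sec:arcs}

We now go in the direction opposite to Section~\ref{sec:const}.

\begin{theorem}\label{thm:toconst}
For all $a,b\in\NN$, there exists $h\in\NN$ with the following property. Let $H_1,\ldots,H_h$ be pairwise disjoint long cycles in a sparse graph. For each $i$, let each of $P_i,P_i'\subseteq H_i$ be a path or empty, and assume that $P_i\cup P_i'$ contains every vertex of $H_i$ with a neighbor in another of the cycles. Then there is an $(a,b)$-constellation $(X,\mc L)$ with $\mc L\subseteq\{P_1,\ldots,P_h\}$ or $\mc L\subseteq\{P_1',\ldots,P_h'\}$.
\end{theorem}

The vertices of $X$ are found one at a time by the next lemma.

\begin{lemma}\label{lem:vertex}
For every $m\in\NN$, there exists $g(m)\in\NN$ such that for every family $\mc H$ of $g(m)$ pairwise disjoint long cycles in a sparse graph $G$, some vertex of one of the cycles has neighbors in at least $m$ of the others.
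\end{lemma}
\begin{proof}
Let $r$ be as in Theorem~\ref{thm:mesh}, and put
\[\delta=d(\Gamma,0,2r),\qquad \kappa=2r(2\delta+m),\qquad g(m)=c\kappa.\]
Suppose the lemma fails for $\mc H$. Then each vertex in a member of $\mc H$ touches at most $m$ members, counting its own.

\step{\label{st:light}For every non-empty $\mc F\subseteq\mc H$, the union of $\mc F$ contains a long cycle that touches at most $\kappa$ members of $\mc F$.}

Let $\mu(S)$ be the number of members of $\mc F$ that touch a set $S$; thus $\mu(S\cup S')\leq\mu(S)+\mu(S')$. We may assume that $\mu(H)>\delta$ for every $H\in\mc F$. Partition each $H\in\mc F$ into as many connected sets $A$ with $\mu(A)>\delta$ as possible, and call these sets \emph{arcs}.

Every arc $A$ satisfies $\mu(A)\leq 2\delta+m$. To see this, list its vertices in order along their cycle, and let $A'$ be the shortest initial segment with $\mu(A')>\delta$. Then $\mu(A')\leq\delta+m$, and $\mu(A\setminus A')\leq\delta$ because the partition cannot be refined.

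Let $G'$ be obtained from the subgraph induced on the union of $\mc F$ by contracting every arc to a vertex. Each arc touches at least $\delta$ cycles besides its own, so $G'$ has minimum degree at least $\delta$. Also, $G'$ is $(c,o)$-perforated. Indeed, if contracting one edge $e$ produces $c$ pairwise anticomplete long cycles, then replacing the new vertex, if it is used, by one or both ends of $e$ gives $c$ such cycles before the contraction.

By Theorem~\ref{thm:dvorak} and the choice of $\delta$, the graph $G'$ contains $K_{2r}$ or $K_{2r,2r}$, and so it has $K_{r,r}$ as a subgraph. The corresponding $2r$ arcs form an $r$-mesh in $G$. By Theorem~\ref{thm:mesh}, their union contains a long cycle $C$, and $\mu(C)\leq 2r(2\delta+m)=\kappa$. This proves \eqref{st:light}.
\medskip

Starting with $\mc F=\mc H$, choose a long cycle as in \eqref{st:light}, remove from $\mc F$ the members it touches, and repeat. Since $|\mc H|=c\kappa$, we can choose $c$ cycles in this way, and they are pairwise anticomplete. This contradiction completes the proof of Lemma~\ref{lem:vertex}.
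\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toconst}]
Let $h_0=2^{2a+1}b$, let $h_{j+1}=g(h_j)$ for $j\geq 0$, and let $h=h_{2a}$. Apply Lemma~\ref{lem:vertex} $2a$ times. Each application takes $h_{j+1}$ cycles and returns a vertex in one of them, with neighbors in $h_j$ of the others; keep only those $h_j$ cycles. We end with $h_0$ cycles and a set $Y$ of $2a$ vertices from the discarded cycles, each with a neighbor in every surviving cycle.

For each surviving cycle $H_i$, some $a$ vertices of $Y$ all have a neighbor in $P_i$ or all have a neighbor in $P_i'$. There are at most $2^{2a+1}$ possibilities for this $a$-subset of $Y$ together with the choice between $P_i$ and $P_i'$. So $b$ surviving cycles agree on both, which gives the constellation.
\end{proof}

\section{Twice around}\label{sec:end}

It remains to put the steps together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
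Let $a_1,b_1$ be given by Theorem~\ref{thm:tocycles} for $n=c$, and let $h_1$ be given by Theorem~\ref{thm:toconst} for $a_1,b_1$. Let $a_2,b_2$ be given by Theorem~\ref{thm:tocycles} for $n=h_1$, and let $h_2$ be given by Theorem~\ref{thm:toconst} for $a_2,b_2$. Let $\tau$ be given by Corollary~\ref{cor:start} for $h=h_2$. Suppose that $G$ is a sparse graph of treewidth more than $\tau$ with no full $(s,o)$-occultation.

By Corollary~\ref{cor:start}, $G$ has $h_2$ pairwise disjoint long cycles. Partition each of them into two paths. Theorem~\ref{thm:toconst} then gives an $(a_2,b_2)$-constellation. Applying Theorem~\ref{thm:tocycles} to it, we obtain disjoint paths $L,L'$ and pairwise disjoint long cycles $H_1,\ldots,H_{h_1}$ such that every edge between two of the cycles joins $L$ to $L'$, and each of $P_i=H_i\cap L$ and $P_i'=H_i\cap L'$ is a path or empty.

No edge between two of these cycles has both ends in $L$, so $P_1,\ldots,P_{h_1}$ are pairwise anticomplete. The same holds for $P_1',\ldots,P_{h_1}'$. Therefore Theorem~\ref{thm:toconst}, applied to the cycles $H_i$ and the sets $P_i,P_i'$, gives an $(a_1,b_1)$-constellation $(X,\mc L)$ in which the paths are pairwise anticomplete.

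By Theorem~\ref{thm:tocycles} once more, $G$ has $c$ pairwise disjoint long cycles such that every edge between two of them joins two distinct paths of $\mc L$. There are no such edges. Hence the $c$ cycles are pairwise anticomplete, contrary to $G$ being $(c,o)$-perforated. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
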